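\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

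\title{Stability of word measures on the finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the measure induced by a non-primitive word $w$ on the finite linear, unitary, symplectic and even-dimensional orthogonal groups. If $V$ is the natural module, the expected number of lines fixed by a $w$-random element exceeds its uniform value by a positive multiple of $|V|^{1-\pi(w)}$, to first order. Here $\pi(w)$ is the primitivity rank, and the multiple is independent of $\dim V$. Consequently $w$ is not measure preserving on the associated simple groups, over any finite field, once $\dim V$ exceeds a bound depending only on the length of $w$. The main tool is an expansion of word measures which is valid in arbitrary compact groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a finitely generated free group, let $w\in\F$, and let $G$ be a compact group, possibly finite. Substituting independent Haar-random elements of $G$ for the letters of $w$ gives a $w$-random element of $G$. We write $\E_w[\varphi]$ for the expectation of a function $\varphi$ at this element, and $\E[\varphi]$ for the Haar integral of $\varphi$. The word is \textit{measure preserving} on $G$ if $\E_w=\E$. A \textit{primitive} word, that is, a member of a basis of $\F$, is measure preserving on every group. We say that a family of groups \textbf{detects primitivity} if no other word is measure preserving on all of its members. The \textit{primitivity rank} $\pi(w)$ is the least rank of a subgroup of $\F$ containing $w$ as a non-primitive element. The set of subgroups attaining this rank is denoted by $\Crit(w)$. It is non-empty exactly when $w$ is not primitive.

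Puder and Parzanchevski proved in \cite{PP} that a $w$-random element of $S_n$ has on average $1+|\Crit(w)|n^{1-\pi(w)}+O(n^{-\pi(w)})$ fixed points. Thus the symmetric groups detect primitivity. Upper bounds involving $\pi(w)$ were later found for all stable characters of $S_n$ \cite{HP}, for $U(n)$ \cite{Br} and for wreath products \cite{Sh}. Decay in terms of the degree of the character is studied in \cite{PS,TS}. Which other families detect primitivity is a well-known question; see \cite[Section 1]{PS}, where it is attributed to \cite[Question 5]{JZ} among others. For $GL_n(q)$ with $q$ fixed, Ernst-West, Puder and Seidel \cite{EPS} determined the expected number of fixed vectors up to $O(q^{-2n})$ for non-powers, and answered the question when $\F$ has rank $2$. We know of no earlier answer for the finite unitary, symplectic or orthogonal groups.

In this paper we treat these families together, in every rank of $\F$ and uniformly in the field. Let $V$ be an $n$-dimensional space over a field with $Q$ elements, and let $G$ be one of $SL(V)$, $SU(V)$, $Sp(V)$, $\Omega(V)$. Let $L(g)$ be the number of lines of $V$ fixed by $g$.

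\begin{Theorem*}[Stability of the top coefficient, Theorem \ref{main}]
Let $w\neq1$ be a non-primitive word of length $\ell$. There is a constant $A$ depending only on $\ell$ such that for $n\geq A$, with $n$ even in the orthogonal case,
\[
\Big|\E_w[L]-\E[L]-\frac{c}{Q-1}\,|V|^{1-\pi(w)}\Big|\leq Q^{A}\,|V|^{\frac12-\pi(w)}.
\]
Here $c\geq|\Crit(w)|$ is a positive integer independent of $n$.
\end{Theorem*}

It follows that every family of simple groups $PSL_n(q)$, $PSU_n(q)$, $PSp_{2n}(q)$, $P\Omega^{\pm}_{2n}(q)$ in which $n$ is unbounded detects primitivity, however $q$ varies (Corollary \ref{simple}).

There is an analogy with the stability theorems for centers of group rings, due to Farahat and Higman \cite{FH} for $S_n$, to Wan and Wang \cite{WW} for $GL_n(q)$, and to \"Ozden \cite{Oz} for the symplectic groups. \"Ozden isolates two ingredients in their proofs. A \textit{normal form theorem} shows that only boundedly many orbits matter, and the \textit{growth of centralizers} controls the dependence on $n$. Two facts play similar roles here. Witt's theorem bounds the dimensions of spaces of invariant tensors. The action of a large unipotent subgroup forces the non-trivial constituents of the tensor powers of $\C[V]$ to be large. The following theorem converts these two facts into an estimate for word measures.

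\begin{Theorem*}[Decay in compact groups, Corollary \ref{decay}]
Let $w\ne 1$ be a non-primitive word of length $\ell$, and let $X$ be a finite-dimensional unitary representation of a compact group, with character $\chi$. Suppose that each $X^{\otimes a}\otimes\overline X^{\otimes b}$ with $a+b\leq\ell$ has at most $m$ linearly independent invariants, and has no non-trivial irreducible constituent of dimension less than $D$. There is a constant $A$ depending only on $\ell$ such that, if $D\geq(2m)^A$, then
\[
|\E_w[\chi]-\E[\chi]|\leq(2m)^A\,D^{1-\pi(w)}.
\]
\end{Theorem*}

Several steps of its proof have predecessors. Inverting a Gram matrix of invariants is the method of the Weingarten calculus \cite{CS}, and the inversion over algebraic extensions is taken from \cite{PP}. Bounding a graph sum by operator norms follows the idea of \cite{MS}, and bounding an operator norm by the multiplicity of its singular values is the usual argument for quasirandom groups \cite{Go}. The new point is to expand in invariants that are orthogonal to all products of invariants. In such an expansion every term whose Whitehead graph has a cut vertex vanishes, and every other term is as small as the Euler characteristic predicts.

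Three cases of the question are not settled here. For $\Omega_{2n+1}(q)$ with $q$ odd we obtain only the upper bound (Remark \ref{odd}). For the compact connected classical groups our method likewise gives only upper bounds. It says nothing about families of bounded rank.

\section{Notations and preliminaries}

This section recalls what we need about free groups, introduces pure invariants and their networks, and states the expansion theorem. Throughout, $w\neq1$ has length at most $\ell$. Conjugating $w$ does not change its measure, so we take it cyclically reduced. The letter $A$ denotes constants depending only on $\ell$, which may increase from line to line.

\subsection{Algebraic extensions and folded quotients}\label{free}

For a finitely generated subgroup $H\ni w$, let $\E_{w,H}$ be the measure induced by $w$ as a word in a basis of $H$. It does not depend on the basis. It is unchanged if $H$ is replaced by a free factor containing $w$.

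The subgroup $H$ is called \textbf{algebraic} if $w$ lies in no proper free factor of $H$. Let $C$ be the based cycle spelling $w$, whose edges are oriented and labelled by the letters. A quotient graph $\Gamma$ of $C$ is \textbf{folded} if no two edges with the same label have the same tail or the same head. Its fundamental group is then a subgroup $H(\Gamma)\ni w$ of $\F$. We write $\Gamma'\preceq\Gamma$ if $\Gamma$ is a quotient of $\Gamma'$. The following facts are standard; see \cite{MVW} and \cite[Sections 3--4]{PP}.
\begin{enumerate}
\item $\Gamma'\preceq\Gamma$ if and only if $H(\Gamma')\leq H(\Gamma)$. Every algebraic subgroup is $H(\Gamma)$ for a unique folded quotient $\Gamma$. In particular there are at most $\ell!$ algebraic subgroups. Each has rank at most $\ell$ and has a basis in which $w$ has length at most $\ell$.
\item Every finitely generated $H\ni w$ has an algebraic free factor $H_0$, and $H_0$ contains every algebraic subgroup contained in $H$.
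\item An algebraic subgroup other than $\langle w\rangle$ has rank at least $\pi(w)$. Those of rank $\pi(w)$ are exactly the members of $\Crit(w)$.
\end{enumerate}

The \textbf{Whitehead graph} $\Wh(w)$ has two vertices for each letter $x$ occurring in $w$, called the tail and the head of $x$. It has one edge for each vertex of $C$, joining the two edge-ends that meet there. It has no loops, because $w$ is cyclically reduced.

\begin{Lemma}[Whitehead \cite{Wh}, see also \cite{St}]\label{whitehead}
Suppose that $w$ lies in no proper free factor of $H$, and choose a basis of $H$ minimizing the cyclic length of $w$. Then $\Wh(w)$, formed in this basis, is connected and has no cut vertex.
\end{Lemma}

\subsection{Pure invariants and networks}

Fix a compact group $G$ and a finite-dimensional unitary representation $X$. Let $m\geq 1$ and $D$ be as in the second theorem of the introduction. Fix also an operator $T\in\operatorname{End}_G(X)$ of norm at most $1$, and put $\varphi(g)=\tr(Tg|X)$. We write $f=O^*(h)$ if $|f|\leq(2m)^Ah$.

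Let $I$ be a set of at most $\ell$ indices, each marked by $X$ or $\overline X$. Let $X_I$ be the corresponding tensor product, and let $\Inv(I)$ be its space of invariants.

\begin{Definition}
An invariant $\xi\in\Inv(I)$ is \textbf{pure} if it is orthogonal to $\Inv(I')\otimes\Inv(I'')$ for every splitting $I=I'\sqcup I''$ into non-empty sets. The space of pure invariants is denoted by $P(I)$.
\end{Definition}

Each such splitting turns a tensor $\xi\in X_I$ into an operator $\overline{X_{I'}}\to X_{I''}$. Let $\|\xi\|_{\op}$ be the largest norm of these operators. It is at most the Hilbert space norm $\|\xi\|$.

A \textbf{network} is a finite graph without loops and with valences at most $\ell$, together with the following data. Each edge has one end marked $X$ and the other marked $\overline X$. Each vertex $y$ carries a tensor $\xi_y$ in the product of the spaces marking the edge-ends at $y$. The \textbf{value} of the network is the contraction of these tensors along all edges. One edge is allowed to carry the operator $T$.

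\begin{Lemma}\label{network}
Consider a connected network with $\nu\geq2$ vertices.
\begin{enumerate}
\item Suppose that there is no cut vertex, and let $y_1$ be any vertex. The vertices can be ordered $y_1,\dots,y_\nu$ so that the modulus of the value is at most $\|\xi_{y_1}\|\,\|\xi_{y_\nu}\|\prod_{1<i<\nu}\|\xi_{y_i}\|_{\op}$.
\item A pure invariant $\xi$ satisfies $\|\xi\|_{\op}\leq D^{-1/2}\|\xi\|$.
\item If all the tensors are pure invariants of norm at most $1$, the modulus of the value is at most $D^{1-\nu/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By the $st$-numbering theorem \cite{LEC}, there is an ordering starting at $y_1$ in which every $y_i$ with $1<i<\nu$ has both an earlier and a later neighbor. Contract the vertices in this order. After $i$ steps we hold a tensor on the edges leaving $\{y_1,\dots,y_i\}$. A middle step applies $\xi_{y_i}$ as an operator from its earlier edges to its later edges, tensored with an identity. The last step pairs with $\xi_{y_\nu}$. This gives the bound.

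(2) The operator $\xi:\overline{X_{I'}}\to X_{I''}$ commutes with $G$, and by purity it kills the invariants. Hence each eigenspace of $\xi^*\xi$ with non-zero eigenvalue is a subrepresentation without invariants, and has dimension at least $D$. The trace of $\xi^*\xi$ is $\|\xi\|^2$, so its eigenvalues are at most $\|\xi\|^2/D$.

(3) If there is no cut vertex, combine (1) and (2). Suppose that $y$ is a cut vertex. Let $I'$ be the set of edges from $y$ to one component of the complement of $y$, and let $I''$ be the set of the other edges at $y$. Contracting all vertices except $y$ yields the product of an invariant on $I'$ and an invariant on $I''$. Its pairing with the pure tensor $\xi_y$ is zero.
\end{proof}

\subsection{The expansion theorem}

Let $I_x$ be the set of edges of $C$ labelled $x$. Mark an edge $i$ by $X$ or by $\overline X$ according as the exponent $\epsilon_i$ of the corresponding letter of $w$ is $1$ or $-1$. Given $\xi_x,\eta_x\in X_{I_x}$, place $\xi_x$ at the tail of $x$ and $\overline{\eta_x}$ at the head of $x$ in $\Wh(w)$. Put $T$ on the edge given by the base point of $C$. The value of this network is linear in each operator $\xi_x\eta_x^*$. It therefore defines a multilinear function $W\big((B_x)_x\big)$ of operators $B_x$ on $X_{I_x}$. If each edge $i$ of $C$ is assigned an element $g_i\in G$, then writing out matrix entries gives
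\begin{equation}\label{trace}
W\Big(\big(\textstyle\bigotimes_{i\in I_x}g_i\big)_x\Big)=\varphi\big(g_1^{\epsilon_1}g_2^{\epsilon_2}\cdots\big).
\end{equation}

For an algebraic subgroup $H$, carry out this construction in a basis of $H$ as in Lemma \ref{whitehead}, and set
\[
M(H)=W\big((\Pi^{\rm pure}_x)_x\big),
\]
where $\Pi_x^{\rm pure}$ is the orthogonal projection onto $P(I_x)$. Expanding the projections in orthonormal bases, Lemma \ref{network}(3) gives $M(H)=O^*(D^{1-\rk H})$.

\begin{Theorem}[Expansion Theorem]\label{expansion}
There is a constant $A$ such that, if $D\geq(2m)^A$, then
\[
\E_w[\varphi]-\E[\varphi]=\sum_{H}\Big(M(H)+O^*\big(D^{-\rk H}\big)\Big),
\]
where $H$ runs over the algebraic subgroups other than $\langle w\rangle$.
\end{Theorem}

The proof is given in Section \ref{proof}. Together with Section \ref{free}, the theorem has the following immediate consequence.

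\begin{Corollary}\label{decay}
If $w$ is not primitive and $D\geq(2m)^A$, then
\[
\E_w[\varphi]-\E[\varphi]=\sum_{H\in\Crit(w)}M(H)+O^*\big(D^{-\pi(w)}\big)=O^*\big(D^{1-\pi(w)}\big).
\]
\end{Corollary}

\section{The case of classical groups}

In this section we first bound $m$ and $D$ for the classical groups. We then compute $M(H)$ in an explicit basis of invariants, and deduce the main theorem from Theorem \ref{expansion}.

Let $k$ be $\mathbb F_{q^2}$ in the unitary case and $\mathbb F_q$ otherwise, and let $Q=|k|$. Let $V$ be a $k$-space of dimension $n\geq2\ell+10$ with a form $\beta$. The form is zero, non-degenerate Hermitian, non-degenerate alternating, or quadratic with non-degenerate polar form. Accordingly, $G=G(V)$ is $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$. For the basic properties of these groups see \cite{Ta}. We put $t=|V|$ and take $X=\C[V]$. Then $\overline X\cong X$, and $X_I$ is the space of functions on $V^I=\Hom(k^I,V)$. For a $k$-space $E$, let $\mc Q(E)$ be the additive group of all forms on $E$, degenerate or not, of the same kind as $\beta$. In the linear case $\mc Q(E)=0$.

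\subsection{Normal forms and the growth of centralizers}

\begin{Proposition}[Normal Form Theorem]\label{normal}
Let $|I|\leq\ell$. Sending $v\in V^I$ to its kernel $K$ and the form $v^*\beta\in\mc Q(k^I/K)$ gives a bijection from the $G$-orbits on $V^I$ onto the set of all such pairs. Moreover $V=V_0\oplus V_1$, where $V_0$ contains the image of $v$, $\dim V_0\leq2\ell$, and the stabilizer of $v$ contains $G(V_1)$. One may take $m=Q^{2\ell^2}$.
\end{Proposition}

\begin{proof}
In the linear case let $V_0$ be the image of $v$ and let $V_1$ be a complement. Otherwise enlarge the image to a non-degenerate subspace $V_0$ of dimension at most $2\ell$, and let $V_1=V_0^\perp$. By Witt's theorem, the pair $(K,v^*\beta)$ determines the orbit of $v$ under the full isometry group. The isometry group of $V_1$ fixes $v$ and meets every coset of $G$, so this orbit is a single $G$-orbit. Every pair occurs, because a space of dimension $d\leq \ell$ with a form embeds in a sum of $d$ hyperbolic planes. Finally, there are at most $Q^{\ell^2}$ choices for $K$ and at most $Q^{\ell^2}$ for the form.
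\end{proof}

The centralizer of a symplectic transvection contains a unipotent group $R_e$, which grows by a factor $q^2$ with each hyperbolic plane added to $V$. This is the simplest case of the growth formula of \cite{Oz}. We now use this group to bound $D$, in the manner of Landazuri and Seitz \cite{LS}. Their general bound would not suffice, because of the Weil representations.

\begin{Proposition}[Growth of centralizers]\label{growth}
One may take $D=t/Q^4$.
\end{Proposition}

\begin{proof}
Let $U$ be a non-trivial irreducible constituent of $\C[V^I]$, where $|I|\leq\ell$.

In the linear case, the transvections with a given center form an abelian group of order $t/Q$. Its conjugates generate $G$, so it acts non-trivially on $U$. Its normalizer is transitive on its non-trivial characters. Hence $\dim U\geq t/Q-1\geq t/Q^4$.

In the other cases, Frobenius reciprocity and Proposition \ref{normal} give a vector $0\neq u\in U$ fixed by some $G(V_1)$. Choose a hyperbolic pair $e,f$ in $V_1$, and put $V'=\langle e,f\rangle^\perp$. Let $R_e$ be the unipotent radical of the stabilizer of $\langle e\rangle$. Let $Z_e\leq R_e$ be its subgroup of transvections, which is trivial in the orthogonal case. Then $Z_e\leq G(V_1)$, and $R_e/Z_e\cong V'$ as $G(V')$-modules. The same holds for $f$.

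The opposite unipotent radicals $R_e$ and $R_f$ generate $G$, so one of them, say $R_e$, moves $u$. Since $Z_e$ fixes $u$, the group $V'$ acts non-trivially on $U^{Z_e}$. Hence $U^{Z_e}$ contains a whole $G(V')$-orbit of non-trivial characters of $V'$. The form identifies this with an orbit of non-zero vectors in $V'$, that is, with the set of non-zero vectors on which the form has a given value. Such a set has at least $|V'|/Q^2=t/Q^4$ elements. Indeed, split off a hyperbolic plane from $V'$: every vector of its complement can be completed, by a non-zero vector of the plane, to a vector with the given value.
\end{proof}

It follows that the hypothesis of Theorem \ref{expansion} holds for $n\geq A$. In the rest of this section $f=O^*(h)$ therefore means $|f|\leq Q^Ah$, and we may replace $D$ by $t$ in all estimates.

\subsection{A basis of invariants}

From now on $n$ is even in the orthogonal case. Put $\varepsilon=(-1)^n$ in the unitary case, let $\varepsilon=\pm1$ be the type of $V$ in the orthogonal case, and put $\varepsilon=1$ otherwise.

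\begin{Lemma}\label{gauss}
For every character $\theta$ of $\mc Q(E)$ there is an integer $\rho(\theta)\geq0$, independent of $V$ and positive for $\theta\neq1$, such that the mean of $\theta(v^*\beta)$ over $v\in\Hom(E,V)$ is $(\varepsilon t^{-1/2})^{\rho(\theta)}$.
\end{Lemma}

\begin{proof}
The linear case is trivial. Otherwise fix a non-trivial additive character $\psi$ of $\mathbb F_q$ and a basis of $E$. Then
\[
\theta(v^*\beta)=\psi\Big(\sum_iP_{ii}\,\beta(v_i)+\sum_{i<j}\Tr_{k/\mathbb F_q}\big(P_{ij}\,\beta(v_i,v_j)\big)\Big)
\]
for a unique matrix $P$. Here $\beta(v)$ is the value of the quadratic or Hermitian form at $v$. The matrix $P$ is Hermitian, alternating or symmetric in the unitary, symplectic or orthogonal case respectively. After a change of basis, $P$ is a direct sum of a zero block, non-zero $1\times1$ blocks and hyperbolic $2\times2$ blocks, and the mean factors accordingly.

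A hyperbolic block contributes $t^{-1}$, since the pairing is non-degenerate. A $1\times 1$ block $(a)$ contributes the mean of $\psi(a\beta(v))$ over $V$, which is multiplicative in orthogonal sums. This mean is $-1/q$ for a Hermitian line or an anisotropic quadratic plane, and $1/q$ for a hyperbolic quadratic plane. So the block contributes $\varepsilon t^{-1/2}$. Take $\rho(\theta)$ to be the rank of $P$.
\end{proof}

For a subspace $K\leq k^I$ and a character $\theta$ of $\mc Q(k^I/K)$, define $f_{K,\theta}\in X_I$ by
\[
f_{K,\theta}(v)=\theta(v^*\beta)\ \text{ if } v|_K=0,\qquad f_{K,\theta}(v)=0\ \text{ otherwise.}
\]
These functions form a basis of $\Inv(I)$. Indeed, by Proposition \ref{normal} and Fourier inversion, they are related to the indicator functions of the orbits by a matrix that is block triangular in $K$ with invertible diagonal blocks. The family is closed under complex conjugation, under products, and under substitutions $v\mapsto v\circ a$ with $a$ linear. By Lemma \ref{gauss},
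\begin{equation}\label{sum}
\sum_{v\in V^I}f_{K,\theta}(v)=t^{|I|-\dim K}\,(\varepsilon t^{-1/2})^{\rho(\theta)}.
\end{equation}

We call the unit vectors $\delta=t^{-(|I|-\dim K)/2}f_{K,\theta}$ the \textbf{standard invariants}. They are indexed by a set that does not depend on $n$. Distinct standard invariants satisfy
\begin{equation}\label{almost}
|\langle\delta,\delta'\rangle|\leq t^{-1/2}.
\end{equation}
To see this, apply \eqref{sum} to the product. If $K\neq K'$, then $2\dim(K+K')>\dim K+\dim K'$. If $K=K'$, then $\theta\overline{\theta'}\neq1$.

A standard invariant is \textbf{decomposable} if it is the tensor product of standard invariants on the two parts of a splitting of $I$. The decomposable ones span the orthogonal complement of $P(I)$ in $\Inv(I)$. For an indecomposable $\delta$, let $p_\delta$ be its projection to $P(I)$. By \eqref{almost}, $\|\delta-p_\delta\|=O^*(t^{-1/2})$. Hence the $p_\delta$ form a basis of $P(I)$ whose Gram matrix is $1+O^*(t^{-1/2})$, and
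\begin{equation}\label{pure}
\Pi^{\rm pure}=\sum_\delta p_\delta p_\delta^*+\sum_{\delta,\delta'}O^*(t^{-1/2})\,p_\delta p_{\delta'}^*.
\end{equation}

\subsection{The top coefficient and the main theorem}

For $\lambda\in k^\times$, let $T=T_\lambda$ be the operator $(T_\lambda f)(v)=f(\lambda v)$. Then $\varphi=\varphi_\lambda$ counts the vectors $v$ with $gv=\lambda v$.

\begin{Proposition}\label{top}
Let $H$ be an algebraic subgroup of rank $r$. For $n\geq A$,
\[
M(H)=c(H,\lambda)\,t^{1-r}+O^*(t^{\frac12-r}),
\]
where $c(H,\lambda)$ is a non-negative integer independent of $n$. Moreover $c(H,1)\geq1$.
\end{Proposition}

\begin{proof}
The Whitehead graph defining $M(H)$ has $2r$ vertices, is connected, and has no cut vertex. By \eqref{pure} and Lemma \ref{network}(3),
\[
M(H)=\sum_{(\delta_x)}W\big((p_{\delta_x}p_{\delta_x}^*)_x\big)+O^*(t^{\frac12-r}),
\]
where each $\delta_x$ runs over the indecomposable standard invariants on $I_x$.

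Next we replace $p_\delta$ by $\delta$, one vertex $y$ at a time. Each difference is the value of a network carrying $\delta-p_\delta$, or its conjugate, at $y$. All its other tensors have norm at most $1$. By Lemma \ref{network}(2) and $\|\delta-p_\delta\|=O^*(t^{-1/2})$, they also have $\|\cdot\|_{\op}=O^*(t^{-1/2})$. Apply Lemma \ref{network}(1) with $y_1=y$. The difference is $O^*(t^{-1/2}\,t^{-(2r-2)/2})=O^*(t^{\frac12-r})$. Hence
\[
M(H)=\sum_{(\delta_x)}W\big((\delta_x\delta_x^*)_x\big)+O^*(t^{\frac12-r}),
\]
and each summand is $O^*(t^{1-r})$.

A summand is the sum of a single function $f_{K,\theta}$ over the tuples of vectors indexed by the edges of $\Wh(w)$, multiplied by the normalizing factors. Each normalizing factor occurs twice, at the tail and at the head of its letter. So by \eqref{sum} the summand equals $t^a(\varepsilon t^{-1/2})^\rho$, with integers $a$ and $\rho$ independent of $n$. For $n\geq A$, the bound $O^*(t^{1-r})$ forces $a-\rho/2\leq1-r$. If the inequality is strict, the summand has modulus at most $t^{\frac12-r}$. If equality holds, then $\rho$ is even and the summand equals $+t^{1-r}$. Let $c(H,\lambda)$ be the number of summands of the second kind.

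Finally let $\lambda=1$, and let $\delta_x$ be $t^{-1/2}$ times the indicator function of the constant tuples in $V^{I_x}$. This is a standard invariant. It is indecomposable, because its support is not a product. Since $\Wh(w)$ is connected, the corresponding summand is $t\cdot t^{-r}$. Thus $c(H,1)\geq1$.
\end{proof}

\begin{Theorem}[Stability Theorem]\label{main}
Let $w\neq1$ be a non-primitive word of length at most $\ell$, and let $G$ be $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$, with $n$ even in the last case. For $n\geq A$,
\[
\E_w[L]=\E[L]+\frac{c}{Q-1}\,t^{1-\pi(w)}+O^*\big(t^{\frac12-\pi(w)}\big),
\]
where $c\geq|\Crit(w)|$ is an integer independent of $n$.
\end{Theorem}

\begin{proof}
We have $(Q-1)L=\sum_{\lambda\in k^\times}(\varphi_\lambda-1)$. Apply Corollary \ref{decay} and Proposition \ref{top} to each $\varphi_\lambda$, and put $c=\sum_{H\in\Crit(w)}\sum_\lambda c(H,\lambda)$.
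\end{proof}

\begin{Corollary}\label{simple}
For every $\ell$ there is an $n_0$ with the following property. Let $w$ have length at most $\ell$. If $w$ is measure preserving on one of the groups $PSL_n(q)$, $PSU_n(q)$, $PSp_n(q)$, $P\Omega_n^\pm(q)$, for a single $q$ and a single $n\geq n_0$, with $n$ even in the last two cases, then $w$ is primitive.
\end{Corollary}

\begin{proof}
The trivial word is not measure preserving, so suppose that $w\neq1$ is not primitive. The function $L$ factors through $G/Z(G)$, and the uniform measure on $G$ projects to the uniform measure on $G/Z(G)$. In Theorem \ref{main} the second term is at least $Q^{-1}t^{1-\pi(w)}$, while the error is at most $Q^{A-n/2}\,t^{1-\pi(w)}$. So $\E_w[L]>\E[L]$ once $n>2A+2$.
\end{proof}

\begin{Remark}\label{odd}
Propositions \ref{normal} and \ref{growth} also hold for orthogonal spaces of odd dimension over fields of odd order. So $\E_w[L]-\E[L]=O^*(t^{1-\pi(w)})$ in this case too. However, the Gauss sum of a matrix $P$ of even rank then has a sign depending on the discriminant of $P$. The summands in Proposition \ref{top} are thus no longer visibly positive, and we have not excluded cancellation among them.
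\end{Remark}

\section{Proof of the expansion theorem}\label{proof}

In this section $G$ is again an arbitrary compact group. We expand $\E_w[\varphi]$ in pure invariants, attach a graph to each term, and group the terms by the subgroup that this graph defines. We may assume that every letter of the basis of $\F$ occurs in $w$.

\subsection{Expansion of the projections}

Fix a letter $x$. For a set partition $\alpha$ of $I_x$, put $P_\alpha=\bigotimes_{a\in\alpha}P(a)\subseteq\Inv(I_x)$. Write $\alpha\leq\gamma$ if $\alpha$ refines $\gamma$. The definition of purity and induction on the size of the blocks give
\begin{equation}\label{span}
\bigotimes_{a\in\gamma}\Inv(a)=\sum_{\alpha\leq\gamma}P_\alpha.
\end{equation}
Choose an orthonormal basis of each $P(a)$. Their tensor products give an orthonormal basis of each $P_\alpha$. Let $\mc B_x$ be the disjoint union of these bases, and let $\alpha(\xi)$ be the partition attached to $\xi\in\mc B_x$. Then $|\mc B_x|\leq b:=\ell!\,m$. We choose $A$ so that $D^{1/2}\geq4b$.

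Write the Gram matrix of $\mc B_x$ as $1-N$. If $\alpha(\xi)=\alpha(\eta)$, then $N(\xi,\eta)=0$. Otherwise $-N(\xi,\eta)=\xi^*\eta$ is the value of a network of pure unit invariants. Its edges are the elements of $I_x$, and its vertices are the blocks of $\alpha(\xi)$ and the blocks of $\alpha(\eta)$. Since the partitions differ, some component has at least three vertices. So $|N(\xi,\eta)|\leq D^{-1/2}$ by Lemma \ref{network}(3).

Every principal submatrix of $N$ therefore has norm at most $1/4$, and the corresponding Gram matrix is inverted by a geometric series. By \eqref{span}, the orthogonal projection onto $\bigotimes_{a\in\gamma}\Inv(a)$ is
\begin{equation}\label{neumann}
\Pi_\gamma=\sum_{j\geq0}\ \sum_{\xi_0,\dots,\xi_j}N(\xi_0,\xi_1)\cdots N(\xi_{j-1},\xi_j)\;\xi_0\,\xi_j^*,
\end{equation}
where the $\xi_h$ run over the elements of $\mc B_x$ with $\alpha(\xi_h)\leq\gamma$.

\subsection{The graph of a term}

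A \textbf{term} $\bxi$ is a choice, for each letter $x$, of a sequence $\xi_{x,0},\dots,\xi_{x,j_x}$ in $\mc B_x$ in which consecutive members have different partitions. Its \textbf{weight} is
\[
\omega(\bxi)=W\big((\xi_{x,0}\,\xi_{x,j_x}^*)_x\big)\prod_x\prod_{h=1}^{j_x}N(\xi_{x,h-1},\xi_{x,h}).
\]
Put $j=\sum_xj_x$. Subdivide each edge of $C$ labelled $x$ into segments numbered $0,\dots,j_x$ from tail to head. Identify the $h$-th segments of two such edges, together with their endpoints, whenever the edges lie in one block of $\alpha(\xi_{x,h})$. Call the resulting connected graph $Y(\bxi)$. It maps onto the \textit{subdivided rose}, which has one petal of $j_x+1$ segments for each letter $x$. We write $\rk Y$ for the rank of the fundamental group of $Y$.

\begin{Lemma}\label{weight}
We have $|\omega(\bxi)|\leq D^{1-\rk Y(\bxi)}$ and $\rk Y(\bxi)-1\geq j/2$. For each integer $0\leq a\leq\ell$,
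\[
\sum_{\bxi:\ \rk Y(\bxi)>a}|\omega(\bxi)|=O^*(D^{-a}).
\]
\end{Lemma}

\begin{proof}
Split each $\xi_{x,h}$ into its pure factors. Then $\pm\omega(\bxi)$ is a product of values of connected networks of pure unit invariants. These networks correspond to the vertices $y$ of $Y=Y(\bxi)$. The factor $W$ accounts for the vertices over the base point of the rose, and the factors $N$ account for the vertices over the subdivision points. The network at $y$ has one vertex for each edge-end of $Y$ at $y$. So it has $\deg y\geq2$ vertices.

Since $\sum_y(\deg y-2)=2(\rk Y-1)$, Lemma \ref{network}(3) gives the first bound. Over each of the $j$ subdivision points lies a vertex of degree at least $3$, because consecutive partitions differ. This gives the second bound.

There are at most $(2b)^{j+\ell}$ terms with a given $j$. Hence the last sum is at most
\[
\sum_{j\geq0}(2b)^{j+\ell}D^{-\max(a,\,j/2)}\leq3\,(2b)^{\ell+2a}D^{-a}.\qedhere
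\]
\end{proof}

In particular, all the sums below converge absolutely.

\subsection{Summation over subgroups}

Apply Stallings folding to $Y(\bxi)$ over the subdivided rose. In a folded graph, two edges of $C$ that share one segment share all their segments. So the result is the subdivision of a folded quotient $\Gamma(\bxi)$ of $C$. It is the finest folded quotient that identifies any two edges lying in a common block of some $\alpha(\xi_{x,h})$. Folding does not increase the rank, so $\rk\Gamma(\bxi)\leq\rk Y(\bxi)$. For a folded quotient $\Gamma$, put
\[
R(\Gamma)=\sum_{\bxi:\ \Gamma(\bxi)=\Gamma}\omega(\bxi).
\]

\begin{Lemma}\label{mobius}
For every folded quotient $\Gamma$,
\begin{equation}\label{restrict}
\E_{w,H(\Gamma)}[\varphi]=\sum_{\Gamma'\preceq\Gamma}R(\Gamma').
\end{equation}
Moreover $R(C)=\E[\varphi]$, and $R(\Gamma)=0$ unless $H(\Gamma)$ is algebraic.
\end{Lemma}

\begin{proof}
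Assign independent Haar-random elements to the edges of $\Gamma$. They define a Haar-random homomorphism $H(\Gamma)\to G$, and the image of $w$ is their product along the image of $C$. Let $\gamma_x$ be the partition of $I_x$ into the fibers of $C\to\Gamma$. Averaging \eqref{trace} gives $\E_{w,H(\Gamma)}[\varphi]=W\big((\Pi_{\gamma_x})_x\big)$. By \eqref{neumann}, this is the sum of the weights of the terms with $\alpha(\xi_{x,h})\leq\gamma_x$ for all $x$ and $h$. These are the terms with $\Gamma(\bxi)\preceq\Gamma$, which proves \eqref{restrict}. Taking $\Gamma=C$ gives $R(C)=\E[\varphi]$.

We prove the last claim by induction along $\preceq$. Suppose that $H(\Gamma)$ is not algebraic, and let $H(\Gamma_0)$ be its algebraic free factor. The left side of \eqref{restrict} is the same for $\Gamma$ and for $\Gamma_0$, and the two subgroups contain the same algebraic subgroups. By induction, the right sides differ only by $R(\Gamma)$. Hence $R(\Gamma)=0$.
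\end{proof}

For algebraic $H=H(\Gamma)$, write $R(H)=R(\Gamma)$. Then
\begin{equation}\label{recursion}
\E_{w,H}[\varphi]=\sum_{H'\leq H\text{ algebraic}}R(H').
\end{equation}
This recursion shows that $R(H)$ depends only on the pair $(H,w)$, and not on $\F$ or its basis. It also shows that $R(H)$ is unchanged if $w$ is conjugated inside $H$.

\subsection{The leading terms}

\begin{Proposition}\label{leading}
For every algebraic subgroup $H$ we have $R(H)=M(H)+O^*(D^{-\rk H})$.
\end{Proposition}

\begin{proof}
By the preceding paragraph we may assume that $\F=H$, with the basis used to define $M(H)$. The length of $w$ is still at most $\ell$, and $\Wh(w)$ has no cut vertex. Let $r=\rk H$. Then $R(H)$ is the sum of the weights of the terms for which $Y(\bxi)$ folds onto the subdivided rose. All of these have $\rk Y(\bxi)\geq r$. By Lemma \ref{weight}, those with $\rk Y(\bxi)>r$ contribute $O^*(D^{-r})$.

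Suppose that $\rk Y(\bxi)=r$. We claim that $Y(\bxi)$ is the subdivided rose itself. If not, consider the last fold. It preserves the rank, so it identifies two edges $e_1,e_2$ having one common endpoint and distinct other endpoints $y_1,y_2$. Let $e$ and $y$ be their images in the subdivided rose.

Form the graph whose vertices are the edge-ends at $y$ and whose edges are the passages of $w$ through $y$. It is the union of the part coming from $y_1$ and the part coming from $y_2$. These parts share only one vertex, the end of $e$. Each part has a further vertex, because $w$ traverses both $e_1$ and $e_2$ and does not backtrack. So the end of $e$ is a cut vertex. This is impossible at a subdivision point, where there are only two edge-ends. It is impossible at the base point, where the graph is $\Wh(w)$. The claim follows.

By the claim, every $\alpha(\xi_{x,h})$ has a single block. Since consecutive partitions differ, $j=0$. The remaining terms are therefore the choices of one basis vector of $P(I_x)$ for each $x$. Their weights add up to $M(H)$.
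\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Apply Lemma \ref{mobius} with $\Gamma$ equal to the rose of $\F$. It gives $\E_w[\varphi]-\E[\varphi]=\sum_HR(H)$, where $H$ runs over the algebraic subgroups other than $\langle w\rangle$. Now use Proposition \ref{leading}.
\end{proof}

\end{document}
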